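\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Neighborly polytopes without universal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of a neighborly $2k$-polytope with $n$ vertices is universal if the quotient by this edge is a neighborly polytope with $n-2$ vertices. Such edges always exist when $n\leq 2k+3$, and the sewing constructions always produce them. Polytopes without universal edges have been found by computer for a few small values of $k$ and $n$. We prove that they exist for all $k\geq 2$ and all $n\geq\max\{2k+4,60\}$. This settles the existence problem for all but finitely many pairs $(k,n)$, and completely in every even dimension $2k\geq 56$.
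\end{abstract}

\section{Introduction}

Can a neighborly polytope be reduced to a smaller one by passing to the quotient by an edge? Let $P$ be a neighborly $2k$-polytope with $n$ vertices, where $k\geq2$. Following Shemer \cite{Shemer}, an edge of $P$ is \emph{universal} if its quotient is a neighborly $(2k-2)$-polytope with $n-2$ vertices. In a cyclic polytope, any two consecutive vertices form such an edge. Universal edges are central to the known ways of producing many neighborly polytopes. Shemer's sewing construction needs one as an input and creates new ones, while the two vertices added in Padrol's Gale sewing construction \cite{Padrol} always form one.

Nevertheless, universal edges need not exist. Bokowski and Sturmfels \cite{BS} found a neighborly $4$-polytope with $10$ vertices that has none. Since a neighborly $2k$-polytope with at most $2k+3$ vertices is cyclic \cite[Section 7.2]{Grunbaum}, every example has $n\geq 2k+4$, and Richter and Sturmfels \cite{RS} asked about the extreme case $n=2k+4$. The computer enumeration of Miyata and Padrol \cite{MP} treats the smallest cases of their question and supplies further examples, all of dimension at most $8$ and with at most $12$ vertices. To our knowledge, no infinite family has been constructed. This leaves the following problem.

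\begin{problem}\label{prob}
For which $k\geq2$ and $n\geq 2k+4$ is there a neighborly $2k$-polytope with $n$ vertices and no universal edges?
\end{problem}

We solve it apart from finitely many cases.

\begin{theorem}\label{thm:main}
Let $k\geq 2$ and $n\geq 60$. A neighborly $2k$-polytope with $n$ vertices and no universal edges exists if and only if $n\geq 2k+4$.
\end{theorem}

Thus there are infinitely many examples in each even dimension $2k\geq4$, and for $k\geq 28$ there is an example for every $n\geq 2k+4$, including $n=2k+4$. We do not give a complete answer for $n<60$.

An edge fails to be universal exactly when it lies in a missing $k$-face, and missing faces can be read off from the signs of affine dependencies. We therefore construct the space of affine dependencies directly. For a cyclic polytope, this space consists, up to scaling, of polynomials of bounded degree evaluated at real points with alternating signs. We isolate the sign property of these evaluations that is responsible for neighborliness, and we call any configuration with this property an \emph{arc}. A count of roots shows that arcs can be glued, which reduces the theorem to finding a few arcs of bounded size. One of our two families of arcs is based on Padrol's lexicographic liftings \cite{Padrol}. The other is built from nested pairs of oppositely signed points; the use of such pairs in planar Gale diagrams is in the spirit of Kortenkamp \cite{Kortenkamp}.

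Section 2 recalls what we need about neighborly polytopes and Gale duality. Section 3 introduces arcs and proves the gluing lemma. Section 4 reduces Theorem \ref{thm:main} to the existence of arcs with two covering properties. These arcs are constructed in Section 5, see Propositions \ref{prop:lex} and \ref{prop:nest}.

\section{Basics on neighborly polytopes and affine dependencies}

Our general references for polytopes are \cite{Grunbaum,Ziegler}. We identify a face of a simplicial polytope with its vertex set. A $2k$-polytope is \emph{neighborly} if every $k$ of its vertices form a face; such a polytope is simplicial. A \emph{missing $k$-face} of a neighborly $2k$-polytope is a set of $k+1$ vertices that is not a face. The quotient by an edge $e$ is neighborly with $n-2$ vertices if and only if $e$ together with any $k-1$ further vertices is a face. Hence \emph{an edge is universal if and only if it is contained in no missing $k$-face}.

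For a finite set $V$ and $f\in\R^V$, we write
\[
N(f)=\{v\in V : f(v)<0\}.
\]
We use Gale duality in the following standard form; compare \cite{Sturmfels}.

\begin{lemma}\label{lem:gale}
Let $|V|=n\geq 2k+2$, and let $U\subseteq\R^V$ be a subspace of dimension $n-2k-1$ such that $|N(f)|\geq k+1$ for all nonzero $f\in U$. Then there is a neighborly $2k$-polytope with vertex set $V$ in which $N(f)$ is a missing $k$-face whenever $f\in U$ and $|N(f)|=k+1$.
\end{lemma}

\begin{proof}
As $U$ contains no nonzero nonnegative vector, $U^\perp$ contains a strictly positive vector. After rescaling the coordinates by positive numbers, we may assume that it is the all-ones vector. Extend it by $u_1,\dots,u_{2k}$ to a basis of $U^\perp$, and place $v\in V$ at $(u_1(v),\dots,u_{2k}(v))$. These points affinely span $\R^{2k}$, and $U$ is their space of affine dependencies. Every nonzero dependency has at least $2k+2$ nonzero entries, so the points are in general position. By Farkas' lemma, a subset $S$ of a configuration in general position is a proper face of its convex hull if and only if no nonzero dependency $f$ satisfies $N(f)\subseteq S$. Both assertions follow.
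\end{proof}

\section{Arcs and the gluing lemma}

\subsection{Arcs and their states}

For a nonzero polynomial $p\in\R[x]$, let $\sigma^-(p)$ and $\sigma^+(p)$ be its signs near $-\infty$ and $+\infty$. We treat signs as the numbers $\pm1$. The \emph{type} of $p$ is $(\sigma^-(p),\sigma^+(p))$, and its \emph{weight} is
\begin{equation}\label{eq:weight}
w(p)=\frac{2\deg p+\sigma^+(p)-\sigma^-(p)}{4}.
\end{equation}
In other words, $w(p)$ is $\lceil \deg p/2\rceil$ if the leading coefficient of $p$ is positive and $\lfloor \deg p/2\rfloor$ if it is negative. In particular, $w(p)+w(-p)=\deg p$.

\begin{definition}
An \emph{arc of length $h\geq1$} is a set $E$ of $2h$ elements together with a linear map $T:\R[x]\to\R^E$ such that
\begin{equation}\label{eq:arc}
|N(Tp)|\geq h-w(p)\qquad\text{for all }p\neq0.
\end{equation}
A polynomial $p$ is \emph{tight} if $Tp$ has no zero entries and equality holds in \eqref{eq:arc}. In this case, the set $N(Tp)$, labeled by the type of $p$, is a \emph{state} of the arc. The \emph{weight} and \emph{degree} of this state are those of $p$.
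\end{definition}

An arc has finitely many states, and the weight and degree of a state are determined by its size and type. Condition \eqref{eq:arc} is vacuous when $\deg p\geq 2h$.

\begin{example}\label{ex:standard}
Given real numbers $s_1<\dots<s_{2h}$, let $E=\{1,\dots,2h\}$ and $(Tp)(i)=(-1)^ip(s_i)$. We call this the \emph{standard arc} on $s_1,\dots,s_{2h}$. To verify \eqref{eq:arc}, suppose that exactly $c\geq1$ of the pairs $\{2i-1,2i\}$ are disjoint from $N(Tp)$. It is enough to show that $w(p)\geq c$, and we may assume that $\deg p<2c$. Then $p$ does not vanish at all $2c$ corresponding points, and its values there weakly alternate in sign, the last one being nonnegative. The divided difference of $p$ at these points is therefore positive. Thus $p$ has degree $2c-1$ and a positive leading coefficient, and $w(p)=c$.
\end{example}

Every arc has states of all sizes.

\begin{lemma}\label{lem:states}
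Let $(E,T)$ be an arc of length $h$.
\begin{enumerate}
\item If $p\neq0$ and $Tp$ has exactly $\deg p$ zero entries, then $N(Tp)$, labeled by the type of $p$, is a state.
\item For $0\leq\nu\leq h$, there are states of size $\nu$ of both types $(+,+)$ and $(-,-)$. For $0\leq\nu\leq h-1$, there is a state of size $\nu$ and type $(-,+)$.
\item For $1\leq \nu\leq h$, every $e\in E$ lies in a state of size $\nu$ whose type is $(+,+)$ or $(-,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the inequalities \eqref{eq:arc} for $p$ and $-p$ shows that $Tp$ has at most $\deg p$ zero entries, and that both inequalities are equalities if it has exactly $\deg p$. Consequently, for each $j$-element set $Z\subseteq E$, the map $q\mapsto (Tq)|_Z$ is a bijection from the polynomials of degree less than $j$ to $\R^Z$.

For part 1, let $Z$ be the zero set of $Tp$, and choose $q$ of degree less than $\deg p$ with $Tq=1$ on $Z$. For small $\delta>0$, the polynomial $p+\delta q$ is tight and gives the required state.

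For parts 2 and 3, take any $Z\subseteq E$ and put $j=|Z|$. The bijection above provides a monic $p$ of degree $j$ such that $Tp$ vanishes on $Z$, and hence exactly on $Z$. Apply part 1 to $\pm p$, with $j=2(h-\nu)$ or $j=2(h-\nu)-1$. If $\nu\geq1$, we can choose $Z$ to avoid $e$, and then $e$ belongs to $N(Tp)$ or to $N(-Tp)$.
\end{proof}

\subsection{Gluing arcs}

Let $(E_1,T_1),\dots,(E_m,T_m)$ be arcs of lengths $h_1,\dots,h_m$ on disjoint sets, and let $c_1<\dots<c_m$ be real numbers. Put $E=E_1\cup\dots\cup E_m$. For $\eps>0$, define $T^\eps:\R[x]\to\R^E$ by
\[
(T^\eps p)|_{E_i}=T_i\big(p(c_i+\eps x)\big).
\]
Consider a sequence $S_1,\dots,S_m$, where $S_i$ is a state of the $i$-th arc of type $(\sigma_i^-,\sigma_i^+)$. We call it \emph{compatible} if $\sigma_i^+\geq\sigma_{i+1}^-$ for all $i<m$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
For all sufficiently small $\eps>0$, the pair $(E,T^\eps)$ is an arc of length $h=h_1+\dots+h_m$, and the union of every compatible sequence of states is a state of this arc of type $(\sigma_1^-,\sigma_m^+)$.
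\end{lemma}

\begin{proof}
Suppose that \eqref{eq:arc} fails for polynomials $p_\eps$ along a sequence $\eps\to0$. Their degrees are less than $2h$. Passing to a subsequence, we may assume that for each $i$ suitable positive multiples of $p_\eps(c_i+\eps x)$ converge to a nonzero polynomial $q_i$. For small $\eps$, the set $N(T^\eps p_\eps)$ contains each $N(T_iq_i)$, so it has at least $h-\sum_i w(q_i)$ elements. We reach a contradiction by showing that $\sum_i w(q_i)\leq w(p_\eps)$.

Let $R>0$ exceed the absolute values of all complex roots of all the $q_i$. For small $\eps$, the discs $|z-c_i|\leq R\eps$ are disjoint, the $i$-th disc contains exactly $\deg q_i$ roots of $p_\eps$ counted with multiplicity, and $p_\eps(c_i\pm R\eps)$ has sign $\sigma^\pm(q_i)$. Removing the discs from the real line leaves $m+1$ intervals. Let $\ell$ be the number of these intervals on which $p_\eps$ starts positive and ends negative. Each of these $\ell$ intervals contains a root, and so
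\[
\deg p_\eps\geq \ell+\sum_i\deg q_i,\qquad
\sigma^+(p_\eps)-\sigma^-(p_\eps)\geq-2\ell+\sum_i\big(\sigma^+(q_i)-\sigma^-(q_i)\big).
\]
By \eqref{eq:weight}, $w(p_\eps)\geq\sum_i w(q_i)$, as needed.

Now take a compatible sequence of states, given by tight polynomials $q_i$ of degrees $j_i$. Let $D$ be the set of $i<m$ with $\sigma_i^+>\sigma_{i+1}^-$, and define
\[
p_\eps(x)=\pm\prod_{i=1}^m\eps^{j_i}q_i\Big(\frac{x-c_i}{\eps}\Big)\cdot\prod_{i\in D}\Big(x-\frac{c_i+c_{i+1}}2\Big).
\]
As $\eps\to0$, the polynomial $\eps^{-j_i}p_\eps(c_i+\eps x)$ tends to $\lambda_iq_i$ for some $\lambda_i\neq0$. Choose the overall sign so that $\lambda_1>0$. The limit of $p_\eps$ has the sign of $\lambda_i\sigma_i^+$ just to the right of $c_i$ and the sign of $\lambda_{i+1}\sigma_{i+1}^-$ just to the left of $c_{i+1}$. It changes sign in between exactly when $i\in D$. Hence all $\lambda_i$ are positive.

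It follows that $p_\eps$ has type $(\sigma_1^-,\sigma_m^+)$ and degree $|D|+\sum_i j_i$, so its weight is $\sum_i w(q_i)$ by \eqref{eq:weight}. For small $\eps$, the vector $T^\eps p_\eps$ has the same signs as $T_iq_i$ on each $E_i$. Thus $p_\eps$ is tight and gives the required state. Since there are finitely many compatible sequences, all sufficiently small $\eps$ work for all of them.
\end{proof}

\section{From arcs to polytopes}

The following two properties guarantee that, after gluing, every edge lies in a missing $k$-face.

\begin{definition}\label{def:adequate}
Let $k\geq2$ and $W\geq1$. An arc is \emph{$(k,W)$-adequate} if it satisfies these conditions.
\begin{enumerate}
\item[(A1)] Every two elements lie in a common state of size at most $k+1$ and degree at most $2W$.
\item[(A2)] Every element lies in a state with $\sigma^-=-$ and in a state with $\sigma^+=+$, where these two states (which may coincide) have degree at most $2W$ and the same size, at most $k$.
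\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduction}
Let $k\geq2$ and $n\geq2k+4$, and put $H=\lfloor n/2\rfloor$ and $W=H-k-1$. If $H$ is the sum of the lengths of two or more $(k,W)$-adequate arcs, then there is a neighborly $2k$-polytope with $n$ vertices and no universal edges.
\end{proposition}

\begin{proof}
Glue the given arcs $E_1,\dots,E_m$ to an arc $(E,T)$ of length $H$. We claim that
\begin{enumerate}
\item[(i)] every two elements of $E$ lie in a state of size $k+1$ with $\sigma^-\leq\sigma^+$;
\item[(ii)] every element of $E$ lies in a state of size $k$ and type $(-,+)$.
\end{enumerate}
We obtain these states from compatible sequences. Note that a state of degree at most $2W$ has weight at most $W$, and at most $W-1$ if its type is $(+,-)$.

Suppose first that $a,b\in E_i$, and take a state $S_i\ni a,b$ as in (A1). If $\sigma_i^+=+$, use states of type $(+,+)$ on all other arcs. If $S_i$ has type $(-,-)$, use states of type $(-,-)$. If $S_i$ has type $(+,-)$, use type $(-,+)$ on the cyclically next arc and type $(+,+)$ on the remaining ones. In each case the sequence is compatible and $\sigma_1^-\leq\sigma_m^+$. By Lemma \ref{lem:states}(2), its total size can be any integer between $|S_i|\leq k+1$ and an upper limit that is at least $H-W=k+1$. So we can make it equal to $k+1$.

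Next let $a\in E_i$ and $b\in E_j$ with $i\neq j$. Let $\nu_i$ be the size of the two states that (A2) provides for $a$, so that $h_i-W\leq\nu_i\leq k$. We can therefore choose $1\leq\nu_j\leq h_j$ and $0\leq\nu_l\leq h_l$ for $l\neq i,j$ with $\nu_1+\dots+\nu_m=k+1$. By Lemma \ref{lem:states}(3), $b$ lies in a state of size $\nu_j$ and of some type $(\sigma,\sigma)$. On each $E_l$ with $l\neq i,j$, use a state of size $\nu_l$ and of this same type. On $E_i$, use the state with $\sigma^+=+$ if $\sigma=+$, and the state with $\sigma^-=-$ if $\sigma=-$. Either all $\sigma_l^+$ are positive or all $\sigma_l^-$ are negative, so the sequence is compatible and $\sigma_1^-\leq\sigma_m^+$. This proves (i).

For (ii), let $a\in E_i$. If $i<m$, use the state from (A2) with $\sigma^-=-$ on $E_i$, type $(-,+)$ on $E_m$, and type $(-,-)$ elsewhere. If $i=m$, use the state from (A2) with $\sigma^+=+$ on $E_m$, type $(-,+)$ on $E_1$, and type $(+,+)$ elsewhere. The possible total sizes form an interval that starts at or below $k$ and ends at or above $H-W-1=k$. This proves (ii).

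Assume now that $n=2H$, and let $U=\{Tp:\deg p\leq 2W\}$. A nonzero $p$ of degree at most $2W$ has weight at most $W$, so $|N(Tp)|\geq k+1$. In particular, $\dim U=2W+1=n-2k-1$, and Lemma \ref{lem:gale} gives a neighborly $2k$-polytope with vertex set $E$. The states in (i) have weight $W$ and degree at most $2W$. Hence they are missing $k$-faces, and they cover all edges.

If $n=2H+1$, add a new element $z$ to $E$. For $p$ of degree at most $2W+1$, extend $Tp$ by letting its value at $z$ be minus the coefficient of $x^{2W+1}$ in $p$. Let $U$ consist of these vectors. A nonzero $p$ either has weight at most $W$, or has weight $W+1$ and a negative value at $z$. In both cases there are at least $k+1$ negative entries, so $\dim U=2W+2=n-2k-1$ and Lemma \ref{lem:gale} applies. The states in (i) are again missing $k$-faces. A state in (ii) comes from a polynomial of degree $2W+1$ with positive leading coefficient, so together with $z$ it forms a missing $k$-face. Thus no edge is universal.
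\end{proof}

\section{Two families of adequate arcs}

We need different arcs according to whether $n-2k$ is large or small. In the first case $k$ may be as small as $2$, so the states in Definition \ref{def:adequate} must have small size. In the second case $W$ may equal $1$, so they must have small degree.

\subsection{The case of many vertices}

The arcs in this subsection come from repeatedly lifting a convex polygon lexicographically, as in \cite{Padrol}. We choose the lifting order so that it differs substantially from the cyclic order of the polygon.

\begin{proposition}\label{prop:lex}
There are arcs of lengths $5$ and $6$ that are $(k,W)$-adequate for all $k\geq2$ and $W\geq5$.
\end{proposition}

\begin{proof}
Let $h\in\{5,6\}$ and $E=\{1,\dots,2h\}$. Choose $t:E\to\R$ that is strictly increasing along the list
\[
6,1,7,2,8,3,9,5,10,4\quad(h=5),\qquad 6,1,7,2,8,3,9,11,5,10,12,4\quad(h=6).
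\]
If $a<b$ are cyclically adjacent in the list, then
\begin{equation}\label{eq:list}
b\geq6,\qquad a\leq b-2,\qquad\text{and}\qquad a\geq4\ \text{ if }\ b=2h.
\end{equation}
For a large number $M$, define functions on $E$ by $g_0=1$, $g_1=t$, $g_2=t^2$, and $g_s(i)=M^{(s-2)i}$ for $3\leq s<2h$.

Let $s\geq2$ and $i_0<\dots<i_s$. The determinant of $(g_u(i_v))_{0\leq u,v\leq s}$ is a polynomial in $M$. Its highest power of $M$ arises precisely by matching $g_u$ with $i_u$ for all $u\geq3$. So for large $M$ it has the sign of the Vandermonde determinant of $t(i_0),t(i_1),t(i_2)$. In particular, for every $0\leq s<2h$, the functions $g_0,\dots,g_s$ are linearly independent on any $s+1$ elements.

Let $L_s\subseteq\R^E$ be the orthogonal complement of $g_0,\dots,g_{s-1}$. Its \emph{circuits}, that is, its nonzero vectors of minimal support, are supported on the $(s+1)$-element sets $\{i_0<\dots<i_s\}$. Normalize a circuit $f$ by $\langle f,g_s\rangle>0$. For $s\leq2$, the signs of $f$ alternate in the order of the list and end with $+$. For $s\geq3$, Cramer's rule gives
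\begin{enumerate}
\item[$(*)$] $f(i_v)$ has sign $(-1)^{s-v}$ for $v\geq3$, and on $\{i_0,i_1,i_2,i_3\}$ the signs of $f$ alternate in the order of the list.
\end{enumerate}
In all cases, $f$ has $\lceil s/2\rceil$ negative and $\lfloor s/2\rfloor+1$ positive entries.

Let $f_0,\dots,f_{2h-1}$ be the basis of $\R^E$ dual to $g_0,\dots,g_{2h-1}$. Define $T(x^j)=f_{2h-1-j}$ for $j<2h$, and $T(x^j)=0$ otherwise. If $p$ has degree $j=2h-1-s$, then $Tp\in L_s$ and $\langle Tp,g_s\rangle$ is the leading coefficient of $p$. Write $Tp$ as a sum of circuits of $L_s$ whose nonzero entries have the same signs as those of $Tp$ (see \cite[Chapter 6]{Ziegler}). For at least one summand $f$, the number $\langle f,g_s\rangle$ has sign $\sigma^+(p)$. Hence $|N(Tp)|\geq\lceil s/2\rceil$ if $\sigma^+(p)=+$, and $|N(Tp)|\geq\lfloor s/2\rfloor+1$ otherwise. In both cases the bound equals $h-w(p)$, so $(E,T)$ is an arc.

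A circuit of $L_s$ has exactly $2h-1-s$ zero entries. By Lemma \ref{lem:states}(1), its negative set is a state of degree $2h-1-s$. For even $s$, a normalized circuit gives a state of type $(-,+)$. We use only $2\leq s\leq5$, so all degrees are at most $9<2W$.

To check (A1), let $a<b$. If they are not cyclically adjacent in the list, choose one element between them and one element not between them. In the circuit of $L_3$ on these four elements, $a$ and $b$ have the same sign, so $\{a,b\}$ is a state. If they are cyclically adjacent, put $c=\max\{a,4\}$ and $Q=\{1,2,3,c\}$. By \eqref{eq:list}, $c\leq b-2$. If $a$ and $c$ have the same sign in the circuit of $L_3$ on $Q$, consider the circuit of $L_5$ on $Q\cup\{b-1,b\}$. Otherwise $a\leq3$, so $b<2h$, and we consider the circuit on $Q\cup\{b,b+1\}$. In both cases $(*)$ shows that $a$ and $b$ have the same sign, so they lie in a state of size $3$.

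For (A2), it suffices to place each $a$ in a state of type $(-,+)$ and size at most $2$. If $a$ is not at an end of the list, take the normalized circuit of $L_2$ on $a$ and its two neighbors in the list. Otherwise $a\in\{4,6\}$, and we take the normalized circuit of $L_4$ on $\{1,2,3,a,2h\}$.
\end{proof}

\subsection{The case of few vertices}

We now work with states of degree at most $2$. Those of weight $0$ come from constants and decreasing linear polynomials, and those of weight $1$ come from increasing linear polynomials and quadratics. A pair of elements is \emph{covered} if it lies in a state of degree at most $2$.

Call an arc \emph{sorted} if its elements can be numbered $1,\dots,2h$ so that
\begin{equation}\label{eq:sorted}
(Tp)(i)=(-1)^i\rho_i\,p(y_i)\qquad\text{whenever }\deg p\leq1,
\end{equation}
for some $\rho_i>0$ and some \emph{positions} $y_1<\dots<y_{2h}$. The pairs $\{2j-1,2j\}$ are its \emph{couples}, and a real number lies \emph{in} this couple if it belongs to $(y_{2j-1},y_{2j})$. A sorted arc has the following states.
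\begin{itemize}
\item \emph{Constant states:} the odd elements, of type $(+,+)$, and the even elements, of type $(-,-)$.
\item \emph{Falling states:} if $s$ is not a position and lies in no couple, then $s-x$ is tight. Its state has type $(+,-)$ and consists of the odd elements to the left of $s$ and the even elements to the right of $s$.
\item \emph{Rising states:} if $s$ lies in a couple, then $x-s$ is tight. Its state has type $(-,+)$ and consists of the even elements before this couple and the odd elements after it.
\end{itemize}
These states cover every pair that is not of the form $\{i,i+1\}$. To cover the consecutive pairs as well, we use the freedom to change the basis of the space of quadratics.

\begin{lemma}\label{lem:basis}
Let $(E,T)$ be an arc, and let $q_0,q_1,q_2$ be a basis of the polynomials of degree at most $2$. Define $T'(x^j)=Tq_j$ for $j\leq2$ and $T'(x^j)=T(x^j)$ for $j\geq3$. If $T'$ satisfies \eqref{eq:sorted} for some numbering of $E$, then $(E,T')$ is a sorted arc. Every state of $(E,T)$ of weight $1$ and degree at most $2$ is also such a state of $(E,T')$, possibly of a different type.
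\end{lemma}

\begin{proof}
Write $T'p=T\widetilde p$, where $p\mapsto\widetilde p$ is the indicated change of basis. If $\deg p\geq3$, then $w(\widetilde p)=w(p)$. If $\deg p=2$, then $w(\widetilde p)\leq1=w(p)$. If $\deg p\leq1$, then \eqref{eq:arc} follows from \eqref{eq:sorted} and Example \ref{ex:standard}. So $(E,T')$ is an arc. If $\widetilde p$ is tight for $T$, with weight $1$ and degree at most $2$, then $|N(T'p)|=h-1$ and $\deg p\leq2$. Now \eqref{eq:arc} forces $w(p)=1$, so $p$ is tight for $T'$.
\end{proof}

Our first application covers all couples. Geometrically, we view an alternating configuration on a conic from a point inside the conic.

\begin{lemma}\label{lem:conic}
Let $t\geq4$ be even, and let $y_1<\dots<y_{2t}$. There is a sorted arc with these positions in which every couple is covered. Moreover, every odd element lies in a state with $\sigma^+=+$ and every even element lies in a state with $\sigma^-=-$, in both cases of weight $1$ and degree at most $2$.
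\end{lemma}

\begin{proof}
Let $s_i$ be the solution of $s-1/s=y_i$ that is positive if $i\equiv0,1\pmod 4$ and negative otherwise. Since $s-1/s$ increases on both half-lines,
\[
s_2<s_3<s_6<s_7<\dots<0<s_1<s_4<s_5<s_8<\cdots.
\]
There are $t$ negative numbers here, and $t$ is even. Therefore the standard arc on these numbers is given by $(Tp)(i)=\pi_ip(s_i)$ with $\pi_i=(-1)^i\sign(s_i)$. Apply Lemma \ref{lem:basis} with $q_0=x$, $q_1=x^2-1$ and $q_2=x^2+1$. The resulting map $T'$ satisfies \eqref{eq:sorted} with $\rho_i=|s_i|$ and positions $y_i$.

For an element $l$, choose $s'<s_l<s''$ very close to $s_l$, and let $q=-\pi_l(x-s')(x-s'')$. Then $Tq$ has no zero entries and
\[
N(Tq)=\{i\neq l:\pi_i=\pi_l\},
\]
a set of size $t-1$. The coefficient of $q_2$ in $q$ is $-\pi_l(1+s's'')/2$. So this set is a state of $T'$ of degree $2$ and type $(-\pi_l,-\pi_l)$.

The two elements of a couple have the same value of $\pi$, and since $t\geq4$, so does a third element $l$. Thus every couple is covered. As $\pi_1=-1$ and $\pi_{2t}=1$, the element $1$ lies in such a state of type $(+,+)$, and the element $2t$ in one of type $(-,-)$. Every other element lies in a rising state.
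\end{proof}

The next lemma inserts this arc into the couples of another one. The two elements of any couple that receives an insertion cease to be consecutive.

\begin{lemma}\label{lem:nest}
Let $A$ be a sorted arc, and let $B$ be an arc from Lemma \ref{lem:conic} such that, for each couple of $B$, both of its positions lie in a single couple of $A$. There is a sorted arc $C$ on $A\cup B$, whose elements are ordered by their positions in $A$ and $B$, with the following properties.
\begin{enumerate}
\item Every pair that is covered in $A$ or in $B$ is covered in $C$.
\item Every consecutive pair of $C$ with one element in $A$ and one in $B$ is covered in $C$.
\item If the couples of $B$ do not all lie in the same couple of $A$, then every element of $C$ lies in a state with $\sigma^-=-$ and in a state with $\sigma^+=+$, both of weight $1$ and degree at most $2$.
\end{enumerate}
\end{lemma}

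\begin{proof}
Glue $A$ and $B$ at $c_1=0$ and $c_2=1$, and put
\[
q_0=1-2x,\qquad q_1=x(1-x)/\eps,\qquad q_2=1.
\]
As $\eps\to0$, we have $q_0(\eps x)\to1$ and $q_1(\eps x)\to x$, while $q_0(1+\eps x)\to-1$ and $q_1(1+\eps x)\to-x$. Thus the ratios $T^\eps q_1/T^\eps q_0$ tend to the given positions, and the signs of $T^\eps q_0$ are the signs $(-1)^i$ on $A$ and the opposite signs on $B$. In the merged order, a couple of $A$ together with the elements of $B$ inside it has signs $-,(+,-),\dots,(+,-),+$. So for small $\eps$, Lemma \ref{lem:basis} applies and gives a sorted arc $C$. By the same lemma, for parts 1 and 2 it is enough to find states of the glued arc of weight $1$ and degree at most $2$.

Consider a state of $A$ or $B$ of degree at most $2$. If its weight is $0$, combine it with a rising state of the other arc. If its weight is $1$, combine it with the constant state of the other arc for which $\sigma_1^+=\sigma_2^-$. In both cases Lemma \ref{lem:glue} gives a state of weight $1$ with $\sigma^-\leq\sigma^+$, and hence of degree at most $2$. This proves part 1.

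In part 2, the elements $a\in A$ and $b\in B$ have the same parity in their own arcs. If they are odd, combine the constant state of $A$ of type $(+,+)$ with a state of $B$ of weight $1$ that contains $b$ and has $\sigma^+=+$. If they are even, use the constant state of type $(-,-)$ and a state with $\sigma^-=-$. These states of $B$ exist by Lemma \ref{lem:conic}.

For part 3, the rising states of $C$ take care of all elements except the first and the last, which are also the first and the last elements of $A$. Let $s-x$ give a falling state of $A$, let $x-s'$ give a rising state of $B$, and consider
\[
p=(x-\eps s)(x-1-\eps s').
\]
Then $p(\eps x)/\eps\to s-x$ and $p(1+\eps x)/\eps\to x-s'$. The coefficient of $q_2$ in $p$ is
\[
\frac{p(0)+p(1)}2=\frac{\eps(s-s')}2+O(\eps^2).
\]
Hence for small $\eps$ the union of the two states is a state of $C$ of degree $2$ and type $(\sigma,\sigma)$, where $\sigma=\sign(s-s')$.

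This state contains the first element of $A$ whenever $s$ lies to the right of the first couple of $A$. Take $s'$ in the last couple of $B$; by assumption, it is not in the first couple of $A$. Choosing $s$ just after the first couple of $A$ gives $\sigma=-$, and choosing $s$ to the right of all positions gives $\sigma=+$. For the last element of $A$, take $s'$ in the first couple of $B$, and choose $s$ either to the left of all positions or just before the last couple of $A$.
\end{proof}

\begin{proposition}\label{prop:nest}
For each $h\in\{9,13,15,17,19\}$, there is an arc of length $h$ that is $(k,W)$-adequate for all $k\geq h-1$ and $W\geq1$.
\end{proposition}

\begin{proof}
The positions in Lemma \ref{lem:conic} are arbitrary, so Lemma \ref{lem:nest} allows us to insert any even number $t\geq4$ of couples into couples of our choice.

Start with a standard arc of length $1$, and insert four couples into its only couple. The result is a sorted arc with elements $1,\dots,10$. The pairs $\{2,3\}$, $\{4,5\}$, $\{6,7\}$ and $\{8,9\}$ are the inserted couples, so they are covered by part 1 of Lemma \ref{lem:nest}. The pairs $\{1,2\}$ and $\{9,10\}$ are covered by part 2. Only $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$ can fail to be covered.

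Now insert four more couples, one into each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$. Every consecutive pair of the new arc is an inserted couple, a previously covered pair, or a pair as in part 2 of Lemma \ref{lem:nest}. So we obtain a sorted arc of length $9$ in which all pairs are covered. For the same reason, all pairs remain covered whenever we insert further couples into distinct couples. Inserting $4$, $6$ or $8$ couples gives lengths $13$, $15$ and $17$, and inserting $6$ couples into the arc of length $13$ gives length $19$.

Every state has size at most $h\leq k+1$, so these arcs satisfy (A1). Part 3 of Lemma \ref{lem:nest} applies to the last insertion and provides states of size $h-1\leq k$, which gives (A2).
\end{proof}

Together, the two families prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n\leq2k+3$, then every neighborly $2k$-polytope with $n$ vertices is combinatorially equivalent to a cyclic polytope \cite[Section 7.2]{Grunbaum}, and so it has universal edges.

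Let $n\geq2k+4$. Then $H=\lfloor n/2\rfloor\geq30$ and $W=H-k-1\geq1$. If $W\geq5$, write $H$ as a sum of $5$'s and $6$'s, and apply Propositions \ref{prop:reduction} and \ref{prop:lex}. If $W\leq4$, then $k\geq25$, so all arcs of Proposition \ref{prop:nest} are $(k,W)$-adequate. We have
\begin{gather*}
30=15+15,\quad 32=15+17,\quad 34=17+17,\quad 36=17+19,\quad 38=19+19,\\
31=9+9+13,\quad 33=9+9+15,\quad 35=9+9+17,\quad 37=9+9+19.
\end{gather*}
Adding copies of $9$, we can write every $H\geq30$ as a sum of two or more of their lengths. Proposition \ref{prop:reduction} completes the proof.
\end{proof}

The bound $60$ was chosen to give a uniform statement, and Proposition \ref{prop:reduction} also reaches some smaller cases. For instance, two arcs of length $5$ give examples with $20$ vertices in dimensions $4$, $6$ and $8$, and two arcs of length $9$ give a $32$-dimensional example with $36$ vertices. It would be interesting to decide the finitely many cases of Problem \ref{prob} that remain.

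\end{document}
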